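# NON-RKKY OSCILLATIONS OF THE CPP MAGNETORESISTANCE AND THERMOPOWER: EXACT THICKNESS ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

## Abstract

The large-thickness behaviour of the current-perpendicular-to-plane (CPP) giant magnetoresistance (GMR) and thermopower of perfect multilayers is derived, with proofs, in the single-band tight-binding model. When slabs of one material grow to thickness $n$, only RKKY periods occur at order $1/n$. The beats reported by Krompiewski and Krey then follow from the aliasing of a single RKKY wave, and the oscillations of the low-temperature thermopower do not decay. When slabs of two materials grow, a new non-RKKY oscillation dominates. It decays only as $n^{-1/2}$, it is not damped by temperature, and its periods do not depend on the Fermi energy. It appears generically in a trilayer, as a function of the ferromagnet thickness, once both spin species are scattered. Its basic period is then fixed by the exchange splitting alone.

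## 1 Introduction

Giant magnetoresistance [1,2] needs no disorder, since reflections at perfect interfaces suffice to produce it [3]. In this ballistic regime the GMR oscillates with the layer thicknesses. Mathon, Villeret and Itoh [4] derived selection rules for the spacer dependence. They found Fermi-surface (RKKY) periods, together with cut-off periods set by the potential steps. Oscillations with both thicknesses were later computed for realistic Co/Cu bands [5], and further periods were proposed for superlattices [6].

Krompiewski and Krey [7] computed the GMR and the giant magneto-thermo-electric power (GMTEP) of the system $W/F/S/F/W$, made of ideal leads $W$, ferromagnets $F$ of $n_f$ planes and a spacer $S$ of $n_s$ planes. They found a decay roughly as $1/n_f$, enhanced thermopower oscillations, and beats about 10 monolayers (ML) long. They suggested a non-RKKY origin for the beats, involving localized and resonance states, and in [8] ascribed them to cut-offs.

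Here we solve this model asymptotically, with control of all band edges and resonances. Theorem 1 settles the origin of the beats and gives the thermopower oscillations. Theorem 2, the main result, shows that the $1/n$ law fails when two materials grow. To our knowledge the $n^{-1/2}$ oscillations that replace it have not been described before.

Expanding in the phases of the individual layers and applying stationary phase is the method of [4,9]. Aliasing is familiar from exchange coupling [10]. The temperature independence found below has an analogue in difference-frequency magneto-oscillations [11].

## 2 Method and Results

We use the simple cubic lattice with hopping $-1$ and a spin-dependent potential that is constant in each plane and vanishes in the leads. At fixed $\mathbf k_\parallel$ the problem is that of a chain at energy $\varepsilon=E+2(\cos k_x+\cos k_y)$. Let $\mathcal T(\varepsilon)$ be its transmission, which is zero for $|\varepsilon|>2$. The Kubo conductance of one spin channel, per site and in units of $e^2/h$, equals [12]

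$$g(E)=\int\rho(E-\varepsilon)\,\mathcal T(\varepsilon)\,d\varepsilon .\tag{1}$$

Here $\rho$ is the density of states of the square lattice. It is even, vanishes outside $[-4,4]$, is smooth and decreasing on $(0,4]$, and has $\rho(4)=1/4\pi$. Near zero, $\rho(x)=\rho_1(x)-\rho_2(x)\ln|x|$ with analytic $\rho_1,\rho_2$ and $\rho_2(0)=1/2\pi^2$.

At temperature $T>0$ the conductance is $L_0$ and the thermopower is $-L_1/(|e|TL_0)$, where

$$L_j=\int w_j\mathcal T\,d\varepsilon,\qquad w_j(\varepsilon)=-\int(E-E_F)^jf'(E)\,\rho(E-\varepsilon)\,dE,\tag{2}$$

and $f$ is the Fermi function. The weights $w_j$ are smooth, and $w_0>0$. As $T\to0$ one recovers $g(E_F)$ and Mott's thermopower, proportional to $g'/g$. As in [7], the GMR is the ratio of the spin-summed conductances in the parallel and antiparallel configurations, minus 1. The GMTEP is the same expression formed from the thermopowers.

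For a material with potential $V_i$, put $2\cos q_i=V_i-\varepsilon$ and $v_i=2\sin q_i=d\varepsilon/dq_i$. The index 0 refers to the leads. Inside the band $|\varepsilon-V_i|<2$, the transfer matrix of $n$ planes is $M_i^n=R_i(nq_i)$, where

$$M_i=\begin{pmatrix}2\cos q_i&-1\\1&0\end{pmatrix},\qquad R_i(\theta)=\cos\theta+\frac{\sin\theta}{\sin q_i}\,(M_i-\cos q_i).$$

A stack with total transfer matrix $P$ has $\mathcal T=v_0^2\,|(1,-e^{iq_0})P(1,e^{iq_0})^{\mathsf T}|^{-2}$. Since $\det P=1$, this becomes

$$\mathcal T=\frac1{1+|X|^2},\qquad X=\frac12\left(\frac{P_{11}-P_{22}+(P_{12}-P_{21})\cos q_0}{\sin q_0},\ P_{12}+P_{21}\right).\tag{3}$$

Let $B$ be the open interval common to the bands of the leads and of all growing slabs. We assume it is nonempty, and write $d$ for the distance from $\varepsilon$ to its nearer end. On $B$ we replace the phase of each growing material by a free angle $\theta_i$. Then (3) defines a real-analytic function $\Phi$ with $0<\Phi\le1$ and period $\pi$ in each angle. Constants $c,C>0$ do not depend on $n$ or on harmonic indices.

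Energies outside $B$, including all resonant tunnelling through localized states, are controlled by the following bound.

**Lemma 1.** *If the stack contains a slab of $n$ planes, the integral of $\mathcal T$ over the energies outside the band of that slab is $O(n^{-3/2})$.*

*Proof.* Let the slab occupy planes $1,\dots,n$, and let $\psi$ be the scattering state incident from the left with unit amplitude. Put $U=\sin((n+1)q_i)/\sin q_i$. The recursion in the slab and current conservation give

$$\operatorname{Im}(\bar\psi_0\psi_{n+1})=U\operatorname{Im}(\bar\psi_0\psi_1)=U\,\mathcal T\sin q_0 .$$

Orthonormality of the scattering states gives $\int_0^\pi|\psi_j|^2dq_0\le2\pi$. By the Cauchy–Schwarz inequality, $\int|U|\mathcal T\,d\varepsilon\le4\pi$.

At distance $\delta$ outside the band, $|U|\ge e^{n\kappa}$ with $\cosh\kappa=1+\delta/2$. So the energies with $\delta>n^{-3/2}$ contribute $O(e^{-cn^{1/4}})$. The remaining ones have measure at most $2n^{-3/2}$. ∎

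**One growing material.** Let the stack contain $p\ge1$ slabs of $n$ planes with potential $V_1$, all other layers being arbitrary and fixed. Write $\Phi=\sum_m\Phi_m(\varepsilon)e^{2im\theta}$ and $g_\infty(E)=\int_B\rho(E-\varepsilon)\Phi_0\,d\varepsilon$. The RKKY stationary points $\mathbf k_\parallel$ correspond to the energies $\varepsilon_\nu=E_F+4\nu$, $\nu=-1,0,1$. Put

$$Z_{\nu m}=c_\nu\Phi_m(\varepsilon_\nu)e^{2imnq_1(\varepsilon_\nu)},\qquad(c_{-1},c_0,c_1)=(i,2,-i).$$

**Theorem 1.** *For all but finitely many $E_F$,*

$$g(E_F)=g_\infty(E_F)+\frac1{4\pi n}\sum_{\varepsilon_\nu\in B}v_1(\varepsilon_\nu)\sum_{m\ge1}\frac{\operatorname{Re}Z_{\nu m}}m+o(1/n),\tag{4}$$

$$g'(E_F)=g_\infty'(E_F)-\frac1{2\pi}\sum_{\varepsilon_\nu\in B}\sum_{m\ge1}\operatorname{Im}Z_{\nu m}+O(1/n).\tag{5}$$

*At fixed $T>0$ and any $E_F$, one has $L_j=\int_Bw_j\Phi_0\,d\varepsilon+o(1/n)$.*

*Proof. Step 1: smooth weights.* We show that $\int w\mathcal T=\int_Bw\Phi_0+o(1/n)$ for every $w\in C^1[-2,2]$. By Lemma 1 only $B$ matters. Let $G(\varepsilon,\theta)$ be the $\theta$-primitive of $\Phi-\Phi_0$ with zero mean, and put $H=wv_1G$. Then

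$$n\int_Bw(\mathcal T-\Phi_0)\,d\varepsilon=\big[H(\varepsilon,nq_1)\big]_{\partial B}-\int_B(\partial_\varepsilon H)(\varepsilon,nq_1)\,d\varepsilon .\tag{6}$$

At a band edge of the slab the boundary term vanishes, because $v_1=0$. Any other end of $B$ is a lead edge, where $\cos q_0=\pm1$. There (3) gives $\Phi\to0$ unless $P$ preserves the direction $(1,\pm1)$.

For real $u\ne0$ we have $\det(u,(M_1-\cos q_1)u)=u_1^2-2u_1u_2\cos q_1+u_2^2>0$. Thus $R_1(\theta)$ turns every direction strictly monotonically with $\theta$. So does $P$, since its other factors preserve orientation. The exceptional angles are therefore isolated. Hence $\Phi_0\to0$, and $|G|\le2\pi\Phi_0\to0$.

For fixed $\theta$, $\Phi$ is a rational function of $\tan(q_1/2)$ of bounded degree, with values in $[0,1]$. It has boundedly many monotone pieces, so $\int_B|\partial_\varepsilon\Phi|\,d\varepsilon\le C$ uniformly in $\theta$. Since $|\partial_\varepsilon G|\le2\int_0^\pi|\partial_\varepsilon\Phi|\,d\theta$, the function $\sup_\theta|\partial_\varepsilon H|$ is integrable on $B$.

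Small neighbourhoods of the ends thus contribute arbitrarily little to the last integral in (6), uniformly in $n$. On the rest of $B$, $\partial_\varepsilon H$ has a uniformly convergent Fourier series with no constant term. The integral therefore tends to zero by the Riemann–Lebesgue lemma. This also proves the statement for $T>0$.

*Step 2: singular points.* Exclude the values of $E_F$ for which some $\varepsilon_\nu$ is a band edge. Differentiating (1) gives

$$g'(E_F)=\frac{\mathcal T(\varepsilon_1)-\mathcal T(\varepsilon_{-1})}{4\pi}+\mathrm{PV}\!\int_{\varepsilon_{-1}}^{\varepsilon_1}\rho'(E_F-\varepsilon)\,\mathcal T\,d\varepsilon .$$

By Step 1 and a partition of unity, it remains to treat small neighbourhoods of the $\varepsilon_\nu$.

Suppose $\varepsilon_\nu$ lies in the lead band but outside $B$. There $M_1^n=\Lambda^n\Pi_++\Lambda^{-n}\Pi_-$, with $|\Lambda|>1$ and rank-one projections $\Pi_\pm$. So $P=\Lambda^{pn}(P_\infty+O(\Lambda^{-2n}))$. The matrix $P_\infty$ has rank one unless $\varepsilon$ is a bound-state energy of one of the fixed segments placed between two semi-infinite slabs. There are finitely many such energies, and we exclude them. Now $X$ vanishes only on the real span of $1$ and $M_0$, which contains no matrix of rank one. Hence $\mathcal T$ and $\mathcal T'$ are exponentially small near $\varepsilon_\nu$.

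If $\varepsilon_\nu\in B$, the $\Phi_m$ and their derivatives decay exponentially in $|m|$ near $\varepsilon_\nu$, and we may integrate term by term. Let $m>0$, let $e_m=e^{2imnq_1}$, and let $h$ be smooth and supported near $\varepsilon_\nu$. In the variable $q_1$, the Fourier transforms of a step, a logarithm and a pole give

$$\int_{\pm(\varepsilon-\varepsilon_\nu)>0}he_m\,d\varepsilon=\pm\frac{iv_1he_m}{2mn}+O(n^{-2}),$$

$$\int he_m\ln|\varepsilon-\varepsilon_\nu|\,d\varepsilon=-\frac{\pi v_1he_m}{2mn}+O(n^{-2}),\qquad \mathrm{PV}\!\int\frac{he_m\,d\varepsilon}{\varepsilon-\varepsilon_\nu}=i\pi he_m+O(n^{-1}),$$

with the right-hand sides taken at $\varepsilon_\nu$. Inserting the singularities of $\rho$ and adding the complex conjugates yields (4) and (5). ∎

Thus neither cut-offs nor resonance states contribute at order $1/n$. Each harmonic of $g'$ is larger than that of $g$ by a factor of order $n$ and is shifted from it by a quarter period.

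**The beats.** Take the parameters of Fig. 1 of [7]: $V_\uparrow=-1.8$, all other potentials zero, $E_F=2.5$ and $n_s=5$. Then $B=(-2,0.2)$, and only $\varepsilon_{-1}=-1.5$ lies in the lead band. At this energy $\cos q_0=0.75$ and $q_1=\pi/2+\eta$, with $\eta=\arcsin0.15$.

An electron meets zero, one or two scattering slabs. Call the limiting conductances $g^{(0)},g^{(1)},g^{(2)}$. Equation (3) gives

$$\Phi^{(1)}=\frac1{1+\alpha^2\sin^2\theta},\qquad\Phi^{(2)}=\frac1{1+4\xi^2\alpha^2\sin^2\theta},\tag{7}$$

where

$$\alpha=\frac{2|V_\uparrow|}{v_0v_1},\qquad\beta=\sqrt{1+\alpha^2},\qquad\xi=\cos\theta\cos n_sq_0-\beta\sin\theta\sin n_sq_0 .$$

The second formula follows from $Q^2=2\xi Q-1$ for $Q=M_0^{n_s}R_1(\theta)$, because $X$ is linear in $P$ and vanishes on the identity.

By (4), the GMR deviates from its limit by $\mathcal G(n_fq_1)/n_f+o(1/n_f)$. The function $\mathcal G$ has period $\pi$. Up to an additive constant, $\mathcal G'$ is a nonzero multiple of $\Phi^{(2)}-K\Phi^{(1)}$ at $\varepsilon_{-1}$, where $K=(g^{(0)}+g^{(2)})/g^{(1)}$. Split $\mathcal G$ into parts with $\mathcal G_\pm(\theta+\pi/2)=\pm\mathcal G_\pm(\theta)$. For integer $n_f$,

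$$\mathcal G(n_fq_1)=\mathcal G_+(n_f\eta)+(-1)^{n_f}\mathcal G_-(n_f\eta).$$

This is a 2 ML oscillation whose envelope reverses sign after

$$\frac\pi{2\eta}=10.43\ \text{ML},$$

in agreement with the beat length seen in [7]. No second wave is needed.

The envelope does not vanish identically. If it did, comparing $\theta=0$ with $\theta=\pi/2$ would give $K\alpha^2/\beta^2=1-\Phi^{(2)}(\pi/2)<1$. But $\alpha^2/\beta^2=(0.9/1.1125)^2>0.65$. Also $K>3.5/1.7>2$, because $\rho(2.5-\varepsilon)$ increases on $(-1.5,2)$, while $g^{(1)}$ collects only $(-1.5,0.2)$.

By (5), the Mott GMTEP equals $\mathcal H(n_fq_1)+O(1/n_f)$, where

$$\mathcal H(\theta)=\frac{I_0+(\Phi^{(2)}(\theta)+I_2)/g^{(2)}}{2(\Phi^{(1)}(\theta)+I_1)/g^{(1)}}-1 .$$

The constants $I_0=-4\pi g^{(0)\prime}/g^{(0)}$ and $I_j=4\pi\int_{-1.5}^{0.2}|\rho'(E_F-\varepsilon)|\Phi_0^{(j)}d\varepsilon$, $j=1,2$, are positive.

At $\theta=0$ both functions (7) equal 1. Since $\cos5q_0=-57/64\ne0$, the zeros of $\xi$ lie elsewhere, and at them $\Phi^{(2)}=1>\Phi^{(1)}$. So $\mathcal H$ is not constant. Moreover $q_1/\pi$ is irrational, by Niven's theorem, so $n_fq_1$ is dense modulo $\pi$. The oscillations of the Mott GMTEP therefore do not decay.

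**Two growing materials.** Now let materials 1 and 2 have thicknesses $xn$ and $yn$, with fixed positive integers $x,y$. Assume $V_1\neq0$ and $\Delta=V_1-V_2\ne0$. We treat two geometries:

- **(a)** one slab of each material, with $V_2\ne0$ and arbitrary fixed layers around and between them;
- **(b)** the symmetric stack $W/1/2/1/W$, with $V_2=0$ allowed.

Write $\Phi=\sum\Phi_{ab}z_1^az_2^b$ with $z_i=e^{2i\theta_i}$, and put $\lambda=\Phi_{-1,0}/\Phi_{00}$ and $\mu=\Phi_{01}/\Phi_{00}$. From $\cos q_1-\cos q_2=\Delta/2$ we find

$$\frac{dq_2}{dq_1}=\frac{v_1}{v_2},\qquad\frac{d^2q_2}{dq_1^2}=\frac{4\Delta\,(1+\cos q_1\cos q_2)}{v_2^3},\qquad1+\cos q_1\cos q_2\ge1-\frac{\Delta^2}{16}>0.\tag{8}$$

So $v_1/v_2$ runs monotonically between 0 and $\infty$ on the common band of the two materials. For each $a,b\ge1$ there is exactly one energy $\varepsilon_{ab}$ at which

$$\frac{ax}{v_1}=\frac{by}{v_2}=:t .$$

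At this energy, $a$ round trips in material 1 take as long as $b$ round trips in material 2.

**Theorem 2.** *In cases (a) and (b), let $w\in L^2(-2,2)$ be smooth on $\overline B$ apart from finitely many jumps. Then*

$$\int w\mathcal T\,d\varepsilon=\int_Bw\Phi_{00}\,d\varepsilon+n^{-1/2}\sum_{a,b\ge1,\ \varepsilon_{ab}\in B}\operatorname{Re}\big(C_{ab}e^{in\Omega_{ab}}\big)+o(n^{-1/2}),\tag{9}$$

*where*

$$\Omega_{ab}=2(byq_2-axq_1),\qquad C_{ab}=w\,\Phi_{00}\lambda^a\mu^b\,v_1v_2\sqrt{\frac{\pi}{t|\Delta|(1+\cos q_1\cos q_2)}}\;e^{i\pi\operatorname{sgn}\Delta/4}$$

*are evaluated at $\varepsilon_{ab}$. At a jump, $w$ is given its mean value. The series converges absolutely.*

The theorem applies to $L_0$ and $L_1$ at every $T>0$, and to $g(E_F)$ whenever $E_F\notin\overline B$. Temperature and Fermi energy enter only through the factor $w(\varepsilon_{ab})$, which does not depend on $n$. The decay is slow because the phase is stationary on a whole curve in the Brillouin zone, rather than at isolated points.

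The difficulty in the proof is that reflections become total at the ends of $B$, where infinitely many harmonics matter. We control them with an exact factorization. It is an elementary case of the low-rank structure of such Fourier coefficients studied in [13].

**Lemma 2.** *We have $|\lambda|,|\mu|<1$, and for all $a,b\ge0$,*

$$\Phi_{-a,b}=\Phi_{00}\lambda^a\mu^b,\qquad\Phi_{00}\le(1-|\lambda|^2)(1-|\mu|^2).\tag{10}$$

*In case (b), $\lambda$ and $\mu$ are real.*

*Proof.* Let $r_{L,R}$ and $\mathcal T_{L,R}$ be the reflection amplitudes and transmissions of the two sides of slab 2, seen from inside it. Put $s=r_Lr_R$. Summing the multiple reflections gives

$$\Phi=\frac{\mathcal T_L\mathcal T_R}{|1-sz_2|^2}=\overline\Phi\,\Big(1+2\operatorname{Re}\sum_{b\ge1}s^bz_2^b\Big),\qquad\frac1{\overline\Phi}=\frac1{\mathcal T_L}+\frac1{\mathcal T_R}-1 .$$

Each side contains at most one slab of material 1. Its reflection amplitude is therefore constant or a Möbius function of $z_1$, analytic and of modulus less than 1 for $|z_1|\le1$. Its inverse transmission is proportional to $|1-r'r''z_1|^2$, where $r',r''$ are the reflection amplitudes at the two ends of that slab.

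So $1/\overline\Phi$ is a positive trigonometric polynomial of degree at most one. Hence $\overline\Phi=\Phi_{00}(1-|\lambda|^2)/|z_1-\lambda|^2$ is a multiple of a Poisson kernel. Poisson's formula, applied to $z_1^as(z_1)^b$, gives the first relation in (10), with $\mu=s(\lambda)$.

For the second, take $\Psi=(1-\bar\lambda z_1)^{-2}(1-\bar\mu\bar z_2)^{-2}$ and put $N=(1-|\lambda|^2)(1-|\mu|^2)$. By the first relation, the angular mean of $\Phi\Psi$ is $\Phi_{00}/N^2$. Since $0<\Phi\le1$, this is at most the mean of $|\Psi|$, which is $1/N$.

Finally, refer all phases to the midpoints of the interface bonds. A step from material $i$ to material $j$ then has the real reflection amplitude

$$r_{ij}=\frac{\tau_i-\tau_j}{\tau_i+\tau_j},\qquad\tau_i=\tan\frac{q_i}2 .$$

In case (b), $r_L=r_R=(r_{21}+r_{10}z_1)/(1+r_{21}r_{10}z_1)$. So $\overline\Phi$ is even in $\theta_1$, and $\lambda,\mu$ are real. ∎

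*Proof of Theorem 2.* By Lemma 1 and the Cauchy–Schwarz inequality, energies outside $B$ contribute $O(n^{-3/4})$. On $B$ we split $\Phi-\Phi_{00}$ into the harmonics with $ab\ge0$ and those with $ab<0$. Put $h_{ab}=\Phi_{00}\lambda^a\mu^b$. By (10),

$$\sum_{a,b\ge0}|h_{ab}|\le4,\qquad|h_{ab}|\le\frac C{ab}\quad(a,b\ge1).\tag{11}$$

Since $\Phi\le1$, both groups of harmonics have bounded sums.

*Step 1: the harmonics with $ab\ge0$ are negligible.* Insert a smooth cut-off that vanishes for $d<n^{-3/5}$, equals 1 for $d>2n^{-3/5}$, and has $j$-th derivative $O(d^{-j})$. This costs $O(n^{-3/5})$.

Near an end of $B$, let $v\asymp\sqrt d$ be the velocity that vanishes there. In both geometries $X=X_0+X_1/v+X_2/v^2$, with the $X_i$ smooth up to that end. Since $|X_2|/v^2\le|X|+Cd^{-1/2}$, at fixed angles

$$|\partial_\varepsilon^jX|\le C_jd^{-j}\big(|X|+d^{-1/2}\big).$$

The $l$-th derivatives of $(1+|X|^2)^{-1}$ with respect to $X$ are $O((1+|X|)^{-l})$. The chain rule then gives $|\partial_\varepsilon^j\Phi|\le C_jd^{-3j/2}$, and the same bound holds for each $\Phi_{ab}$.

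By conjugation we may take $a,b\ge0$. The phase has derivative $D=2n(ax/v_1+by/v_2)\ge n(a+b)$. Both terms are nonnegative, so $|\partial_\varepsilon^j(1/D)|\le C_jd^{-j}/D$. Ten integrations by parts bound the integral by

$$C\sup_{d\ge n^{-3/5}}\big[n(a+b)d^{3/2}\big]^{-10}\le\frac C{n\,(a+b)^{10}},$$

which is summable. Jumps of $w$ add boundary terms at interior points of $B$. These are $O(1/n)$ and decay exponentially in $a+b$. The whole group therefore contributes $O(n^{-3/5})$.

*Step 2: a summable bound for the other harmonics.* They contribute $2\operatorname{Re}\sum_{a,b\ge1}J_{ab}$, where

$$J_{ab}=\int_Bw\,h_{ab}\,e^{2in(byq_2-axq_1)}\,d\varepsilon .$$

We use van der Corput's lemma [14]: if $|\varphi''|\ge L$ on an interval, then $|\int he^{i\varphi}|\le CL^{-1/2}\|h\|$, where $\|h\|=\sup|h|+\operatorname{Var}h$. By (8), we may take $L=cbn$ in the variable $q_1$, or $L=can$ in the variable $q_2$. The weight and the Jacobians $v_1,v_2$ have bounded variation, so

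$$n^{1/2}|J_{ab}|\le C\,(a+b)^{-1/2}\|h_{ab}\|.\tag{12}$$

We show that the right-hand side is summable. On compact subsets of $B$, the norms decay exponentially. Near an end, $\Phi_{00}$, $|\lambda|$ and $|\mu|$ are algebraic functions of $\varepsilon$, and hence monotone. Put $Y=|\lambda|^a|\mu|^b$. From (10), together with

$$\int_0^1(1-u^2)\,au^{a-1}du\le\frac2a,\qquad(1-u^2)u^b\le\frac2b,$$

we get $\int\Phi_{00}|dY|\le C/ab$. Since $\Phi_{00}$ is monotone, integration by parts and (11) give $\int Y|d\Phi_{00}|\le C/ab$ as well. Thus $\sup|h_{ab}|+\operatorname{Var}|h_{ab}|\le C/ab$, and $\sum(a+b)^{-1/2}(ab)^{-1}$ converges. This settles case (b), where $h_{ab}$ is real.

In case (a) we must also bound the variation of $\arg h_{ab}$. Here $X=O(d^{-1/2})$, so $cd\le\Phi\le1$. The maximum and minimum of $\overline\Phi$ have ratio $(1+|\lambda|)^2/(1-|\lambda|)^2$, so $1-|\lambda|\ge c\sqrt d$.

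Up to a sign and a constant, $\arg\lambda$ is the argument of the first Fourier coefficient of $1/\overline\Phi$. That coefficient is meromorphic in $\sqrt d$ at $d=0$. Hence either $\lambda\equiv0$ or $|\partial_\varepsilon\arg\lambda|\le Cd^{-1/2}$. Exchanging the two slabs gives the same bounds for $\mu$. By (10), the phases therefore add to the sum of the bounds (12) at most

$$C\int d^{-1/2}\sum_{a,b}(a+b)^{1/2}|h_{ab}|\,d\varepsilon\le C\int d^{-1/2}\Big[(1-|\lambda|)^{-1/2}+(1-|\mu|)^{-1/2}\Big]d\varepsilon\le C\int d^{-3/4}d\varepsilon<\infty .$$

*Step 3: the limit.* Fix $a,b$. The phase of $J_{ab}$ is stationary only at $\varepsilon_{ab}$. By (8), its second $\varepsilon$-derivative there is

$$\frac{8nt\Delta\,(1+\cos q_1\cos q_2)}{v_1^2v_2^2}.$$

If $\varepsilon_{ab}\in B$, stationary phase gives $2n^{1/2}J_{ab}=C_{ab}e^{in\Omega_{ab}}+o(1)$. If $\varepsilon_{ab}\notin\overline B$, then $J_{ab}=O(1/n)$.

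If $\varepsilon_{ab}$ is an end of $B$, it is a lead edge with $v_1v_2\neq0$. There $\Phi_{00}\to0$, as in the proof of Theorem 1. Applying (12) on a shrinking neighbourhood of that end gives $J_{ab}=o(n^{-1/2})$.

By Step 2, dominated convergence allows us to sum over $a,b$, which proves (9). Absolute convergence follows from (11) and $t\ge\max(a,b)/2$. ∎

It remains to show that the new terms do not cancel. Let the spacer potential be zero, as in [7].

**Corollary.** *In each of the following situations, the GMR deviates from its limit by $n^{-1/2}\mathcal A(n)+o(n^{-1/2})$, where $\mathcal A$ is almost periodic and not constant. The exponent $1/2$ is therefore exact.*

1. *The spacer is fixed and $n_f=n$. The potentials satisfy $V_\uparrow V_\downarrow\ne0$, $0<|V_\uparrow+V_\downarrow|<4$ and $0<|\Delta|<4$, with $\Delta=V_\uparrow-V_\downarrow$ outside a countable set. Either $T>0$, or $T=0$ with $E_F\notin\overline B$, $|E_F-(V_\uparrow+V_\downarrow)/2|<4$, and $E_F$ not exceptional in Theorem 1.*
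2. *The potentials and $E_F$ are those of [7], so that $\Delta=-1.8$, the thicknesses are $n_f=n_s=n$, and $T\ge0$.*

*The fundamental term $a=b=1$ has the period*

$$\frac{\pi}{2\arcsin(|\Delta|/4)}\ \text{ML},\tag{13}$$

*which is $3.37$ ML in the second situation.*

*Proof.* In both situations $x=y=1$. So $\varepsilon_{11}=(V_1+V_2)/2$, where $\cos q_1=-\cos q_2=\Delta/4$. This gives $\Omega_{11}=4\arcsin(\Delta/4)$, and hence (13).

(1) The parallel channels deviate from their limits by $O(1/n)$, by Theorem 1. The two antiparallel channels are mirror images of each other and fall under case (a). So $\mathcal A$ is a nonzero multiple of the series in (9).

Both outer interfaces reflect, since $V_\uparrow V_\downarrow\ne0$. The spacer can be transparent only if $|r_{10}|=|r_{02}|$, that is, if $\tau_0^2=\tau_1\tau_2$. At $\varepsilon_{11}$ we have $\tau_1\tau_2=1$, so this would require $\varepsilon_{11}=0$, which is excluded. Each slab thus has two reflecting ends. The proof of Lemma 2 then gives $\lambda\mu\ne0$, so $C_{11}\ne0$.

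We may label the materials so that $\Delta>0$. Each $\Omega_{ab}$ is an analytic function of $\Delta\in(0,4)$ alone, and stationarity gives $d\Omega_{ab}/d\Delta=2a/v_1>0$. For $a=b$ we have $\Omega_{aa}=a\Omega_{11}$. For $a\ne b$, the condition $v_1/v_2=a/b$ forces $v_1\to0$ as $\Delta\to0$. The derivative of $\Omega_{ab}$ then diverges, while that of $\Omega_{11}$ stays bounded.

So $\Omega_{11}+\Omega_{ab}$ is never a constant function of $\Delta$, and $\Omega_{11}-\Omega_{ab}$ is constant only for $a=b=1$. Outside a countable set of $\Delta$, no other term shares the frequencies $\pm\Omega_{11}$ modulo $2\pi$. The Fourier coefficient of $\mathcal A$ at $\Omega_{11}$ is then nonzero.

(2) The antiparallel channels contain one scattering slab, so Theorem 1 applies to them. The parallel minority channel does not depend on $n$. The parallel majority channel is case (b) with $V_2=0$.

There $\overline\Phi=(1+2\alpha^2\sin^2\theta_1)^{-1}$ and $r_{10}^2=(\beta-1)/(\beta+1)$. With $\gamma=\sqrt{1+2\alpha^2}$, Lemma 2 gives

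$$\Phi_{00}=\frac1\gamma,\qquad\lambda=\frac{\gamma-1}{\gamma+1},\qquad\mu=\frac{\gamma-\beta}{\gamma+\beta}.$$

All three are positive. Hence $\mathcal A(n)=\sum A_{ab}\cos(n\Omega_{ab}-\pi/4)$ with $A_{ab}\ge0$. Moreover $A_{11}>0$, since $w(-0.9)>0$.

The mean of $\mathcal A$ over $n$ contains only the terms with $\Omega_{ab}\in2\pi\mathbb Z$, and these do not include $a=b=1$. The mean is therefore smaller than $\mathcal A(0)=\sum A_{ab}/\sqrt2$, so $\mathcal A$ is not constant. Being almost periodic, it does not converge. ∎

In conclusion, the beats of [7] are accounted for by one RKKY wave sampled at integer thicknesses, and the accompanying Mott thermopower oscillates without decay. The $1/n_f$ law found there rests on the choice $V_\downarrow=0$, which leaves only one growing material in each spin channel. With two growing materials, non-RKKY oscillations of order $n^{-1/2}$ dominate and persist at temperatures that remove the RKKY terms. The proofs assume coherent transport, perfect interfaces and the separable simple cubic band. They do not cover realistic multi-band structures, or three different materials growing in the same channel.
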